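\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\supp}{supp}
\newcommand\R{\mathbb{R}}
\newcommand\Cl{\mathscr{J}}
\newcommand\Ef{E_{\mathrm f}}
\numberwithin{equation}{section}
\let\le\leqslant
\let\ge\geqslant
\begin{document}

\title{Finite continuations of finite subgroups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite continuation $\FC(H)$ of a finite subgroup $H$ of a Coxeter
group is the intersection of the maximal locally finite subgroups that
contain $H$. It is known when $H$ is generated by a reflection. We
determine it for every finite subgroup of every Coxeter group, by means
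of a game played on the Coxeter graph. Apart from factors of one obvious
kind, each irreducible factor of $\FC(H)$ has rank at most twice that of
the parabolic closure of $H$, and this bound is sharp. In particular, in
an irreducible $(k+1)$-spherical Coxeter group that is not locally finite,
every parabolic subgroup of rank at most $k$ is its own finite
continuation. We also show that deciding whether the finite continuation
of an involution equals its parabolic closure is PSPACE-complete.
\end{abstract}

\maketitle

\section{Introduction}

The subgroup $S_2\times S_3\times S_7$ of the symmetric group $S_{12}$
lies in only one conjugate of $S_5\times S_7$, because 5 is a sum of some
of the numbers $2,3,7$ in only one way. Amalgamating $S_{12}$ with
$S_5\times S_7\times S_2$ along $S_5\times S_7$ gives an infinite Coxeter
group in which every maximal finite subgroup containing
$S_2\times S_3\times S_7$ contains the whole of $S_5\times S_7$ (see
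Example~\ref{amalgam}). So the intersection of the maximal finite
subgroups containing a given subgroup $H$ can be unexpectedly large, and
for arithmetical reasons. The purpose of this paper is to compute this
intersection in general.

The intersection is called the \textit{finite continuation\/} of $H$, and
is written $\FC(H)$. It depends only on the abstract group. Franzsen,
Howlett and M\"uhlherr \cite{FHM} defined it for elements of finite order
in Coxeter groups of finite rank, and their main theorem describes it for
reflections. Howlett, M\"uhlherr and Nuida \cite{HMN} used it to find the
involutions that are reflections for every Coxeter generating set.
M\"uhlherr and Nuida \cite{MN} extended this work to infinite rank by
using maximal locally finite subgroups, and we adopt their definition.
The result of \cite{FHM} is also an early step in the programme that
ended with Fioravanti's solution of the isomorphism problem \cite{F}.
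To our knowledge, however, the finite continuation has been determined
only for reflections. We remove this restriction. Write $\Pc(H)$ for the
smallest finite parabolic subgroup containing $H$.

\smallskip
\noindent
{\bf Main Result:} {\it Let $(W,R)$ be a Coxeter system of arbitrary rank,
let $H$ be a finite subgroup of $W$, and let $k$ be the rank of $\Pc(H)$.
\begin{itemize}
\item[a)] The group $\FC(H)$ is parabolic, and is given by an explicit
rule on the Coxeter graph.
\item[b)] Every irreducible factor of $\FC(H)$ of rank greater than $2k$
corresponds to a whole connected component of a certain subgraph $E$
attached to $H$. For every $k\ge1$ the bound $2k$ is best possible, even
for $H$ of order~$2$.
\item[c)] For every Coxeter generating set $S$ of $W$, the parabolic
closure of $H$ with respect to $S$ lies in $\FC(H)$. In particular, if
$\FC(H)=H$ then $H$ is parabolic with respect to~$S$.
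\end{itemize}}

\smallskip
Parts a) and b) are made precise in Theorem~\ref{main}, and sharpness is
shown in Example~\ref{amalgam}. Part c) is an easy extension of Part b) of
the main result of \cite{FHM}, and is contained in Lemma~\ref{basic}.

In many cases the rule reduces to a closed formula
(Theorem~\ref{closed}). The following is one consequence. For $k=1$ and
finite rank it is \cite[Theorem~1\,a)]{FHM}.

\begin{thm}\label{ksph}
Let $(W,R)$ be an irreducible Coxeter system such that $W$ is not locally
finite, and suppose that every subset of $R$ with at most $k+1$ elements
generates a finite group. Then $\FC(H)=\Pc(H)$ for every finite subgroup
$H$ whose parabolic closure has rank at most~$k$.
\end{thm}

For reflections, \cite[Theorem~7]{FHM} gives the answer as a list of four
cases, which can be recognized in polynomial time. This is more explicit
than our rule, and we do not rederive it. The next theorem shows that,
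unless $\mathrm P=\mathrm{PSPACE}$, there is no such list for
involutions, even when all edge labels are~3.

\begin{thm}\label{complexity}
Fix a finite set of possible edge labels, including~$3$. Consider finite
Coxeter graphs with these labels, each given with a set $I$ of vertices
generating a finite subgroup~$W_I$.
\begin{itemize}
\item[a)] Deciding whether $\FC(W_I)=W_I$ is PSPACE-complete. It remains so
for connected graphs with all edge labels~$3$ and sets $I$ of pairwise
commuting generators, when $W_I$ is the parabolic closure of an involution.
\item[b)] If $|I|$ is bounded, then $\FC(W_I)$ can be determined up to
conjugacy in polynomial time.
\end{itemize}
\end{thm}

We end this introduction by indicating what we have borrowed. We rely on
the factorization of conjugating elements due to Howlett \cite{H} and
Deodhar \cite{D}; see also \cite{BH}. The idea of following a root along
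such a factorization is taken from \cite{FHM}, as is the idea of studying
the finite continuation inside a larger finite parabolic subgroup. Our
game is a relative version of the numbers game of Mozes \cite{Mo}. The
main new points are that the sphericity of a single support decides
membership in $\FC(H)$ (Proposition~\ref{criterion}), and the rank bound
(Lemma~\ref{finite}). Nuida \cite{N1,N2} has studied a related but
different object, the finite factors of the reflection part of a
centralizer. Theorem~\ref{complexity} rests on a theorem of Hearn and
Demaine \cite{HD}, together with the fact that conjugacy of involutions is
governed by moving generators along odd edges, for which see \cite{MSSV}.

\section{Precise Statement of the Main Result}

Let $W$ be a Coxeter group with generators $r_a$ ($a\in\Pi$) and Coxeter
matrix $(m_{ab})$. The set $\Pi$ may be infinite. We regard subsets of
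$\Pi$ as full subgraphs of the Coxeter graph, so that $a$ and $b$ are
\textit{adjacent\/} when $m_{ab}\ge3$. As in \cite{FHM}, the subgroups
$W_X=\langle r_a\mid a\in X\rangle$ are called \textit{visible}, and their
conjugates \textit{parabolic}. A set $X\subseteq\Pi$ is
\textit{spherical\/} if $W_X$ is finite, and \textit{locally spherical\/}
if all its finite subsets are spherical.

The group $W$ acts on the real vector space $V$ with basis $\Pi$,
preserving the form $a\cdot b=-\cos(\pi/m_{ab})$, where $\pi/\infty=0$.
The set of roots is $\Phi=W\Pi$, and $r_\beta$ is the reflection along
$\beta\in\Phi$. We write $V_X$ for the span of $X$, and
$\Phi_X=\Phi\cap V_X$.

\begin{defn}
For a finite subgroup $H$ of $W$, let $\FC(H)$ be the intersection of the
maximal locally finite subgroups of $W$ that contain $H$.
\end{defn}

If $\Pi$ is finite, these subgroups are just the maximal finite subgroups
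containing $H$. In all cases $\FC(H)=\FC(\Pc(H))$. (Both facts are in
Lemma~\ref{basic}.) So it is enough to describe $\FC(W_I)$ for spherical
$I\subseteq\Pi$.

For a connected spherical set $L$, let $x\mapsto x^*$ be its opposition
involution. This is the nontrivial symmetry of the graph in types $A_n$
($n\ge2$), $D_{2n+1}$, $E_6$ and $I_2(2n+1)$, and is the identity
otherwise.

\begin{defn}\label{class}
Let $J$ be spherical. A vertex $t\notin J$ is \textit{free\/} for $J$ if
$J\cup\{t\}$ is spherical. In that case let $L$ be the component of
$J\cup\{t\}$ containing $t$. The \textit{move at $t$} replaces $J$ by
$J'=(J\cup\{t\})\setminus\{t^*\}$, where $t^*$ is computed in~$L$.

For spherical $I$, let $\Cl(I)$ consist of the sets obtainable from $I$
by finitely many moves. Let $E(I)$ consist of the vertices that belong to,
or are free for, some member of $\Cl(I)$. Let $\Ef(I)$ be the union of the
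locally spherical components of~$E(I)$.
\end{defn}

When $I=\{a\}$, the class $\Cl(I)$ is the component of the odd graph
containing $a$, and $E(I)$ is the set called $\mathrm{EOdd}(a)$ in
\cite{FHM}. We now let the moves act on weights as well.

\begin{defn}\label{game}
A \textit{position\/} is a pair $(J,\lambda)$, where $J$ is spherical and
$\lambda\colon\Pi\setminus J\to\R$ is nonzero and has finite support. Its
\textit{shadow\/} is the union of those components of $J\cup\supp\lambda$
that meet $\supp\lambda$.

Let $t$, $L$ and $J'$ be as in Definition~\ref{class}, and let $(g_{xy})$
be the inverse of the matrix $(x\cdot y)_{x,y\in L}$. For
$c\notin J\cup\{t\}$ put
\[
n_c=\sum_{x\in L}(g_{tx}+g_{t^*x})\cos(\pi/m_{xc}).
\]
The \textit{move at $t$} replaces $(J,\lambda)$ by $(J',\lambda')$, where
\begin{equation}\label{rule}
\lambda'(t^*)=-\lambda(t)+\sum_{c\notin J\cup\{t\}}n_c\lambda(c),
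\qquad
\lambda'(c)=\lambda(c)\quad\text{for }c\notin J\cup\{t\}.
\end{equation}
A position is \textit{stable\/} if every position reachable from it by
zero or more moves has spherical shadow.
\end{defn}

For $\beta\in\Phi\setminus\Phi_J$, we write $(J,\beta)$ for the position in
which $\lambda(c)$ is the coefficient of $c$ in $\beta$. In particular, if
$s\in\Pi\setminus J$ then $(J,s)$ has weight 1 at $s$ and 0 elsewhere. Put
\[
K(J)=J\cup\{\,s\in\Pi\setminus J\mid (J,s)\text{ is stable}\,\}.
\]
We shall see that moves take positions of the form $(J,\beta)$ to positions
of the same form. If $\Pi$ is finite, only finitely many of these have
spherical shadow, and so $K(J)$ is found by a finite search.

For example, let $\{a,c,b\}$ have type $C_3$, with $m_{ac}=3$ and
$m_{cb}=4$. Starting from $(\{a\},b)$, the move at $c$ gives $J'=\{c\}$,
with weights $\sqrt2$ at $a$ and $1$ at $b$. The shadow has grown from
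$\{b\}$ to $\{a,c,b\}$. This is the computation behind the
$C_3$-neighbours of \cite{FHM}.

\begin{thm}\label{main}
Let $I\subseteq\Pi$ be spherical.
\begin{enumerate}
\item The group $\FC(W_I)$ is generated by reflections and contains $W_I$.
For $\beta\in\Phi\setminus\Phi_I$, we have $r_\beta\in\FC(W_I)$ if and only
if $(I,\beta)$ is stable.
\item The groups $\FC(W_J)$, for $J\in\Cl(I)$, are conjugate, and at least
one of them is visible. If $\FC(W_J)$ is visible then it equals $W_{K(J)}$.
When $\Pi$ is finite, $\FC(W_J)$ is visible precisely for those
$J\in\Cl(I)$ that maximize $|K(J)|$.
\item Suppose that $J\in\Cl(I)$ and $\FC(W_J)$ is visible. Then every
locally spherical component of $E(I)$ is a component of $K(J)$, and every
other component of $K(J)$ has at most $2|I|$ vertices.
\end{enumerate}
\end{thm}

\begin{thm}\label{closed}
Let $I\subseteq\Pi$ be spherical. Then $\FC(W_I)=W_{I\cup\Ef(I)}$ in each
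of the following cases.

\smallskip
\noindent{\rm Case A:} The set $J\cup\{t\}$ is spherical for all
$J\in\Cl(I)$ and $t\in E(I)$.

\smallskip
\noindent{\rm Case B:} No component of $I$ has type $A_n$ $(n\ge1)$ or
$D_5$. Here $E(I)$ is simply the set of all $t$ such that $I\cup\{t\}$ is
spherical.

\smallskip
\noindent{\rm Case C:} No connected subset of $\Pi$ with three vertices is
spherical.
\end{thm}

\section{Parabolic subgroups and root systems}

We have $r_\beta\in W_X$ if and only if $\beta\in\Phi_X$. The nonzero
coefficients of a root all have the same sign, and its support
$\supp\beta$ is connected. Hence the shadow of $(J,\beta)$ is the component
of $J\cup\supp\beta$ that contains $\supp\beta$.

If $X$ is spherical then the form is positive definite on $V_X$, and we
write $w_X$ for the longest element of $W_X$. If $L$ is connected and
spherical then $w_Lx=-x^*$ for all $x\in L$. In the notation of
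Definition~\ref{class}, put
\[
v[t,J]=w_Lw_{L\setminus\{t\}}.
\]
Then $v[t,J]J=J'$.

The following results are standard; see Lemmas 13, 15 and 17 and
Proposition~12 of \cite{FHM}, and the references given there. Parts (1),
(2) and (4) pass from finite to arbitrary rank, since every finite subset
of $W$ lies in a visible subgroup of finite rank.

\begin{lem}\label{standard}
Let $I,M\subseteq\Pi$ be spherical.
\begin{enumerate}
\item {\rm(Tits)} Every finite subgroup of $W$ lies in a finite parabolic
subgroup.
\item {\rm(Kilmoyer)} If $d$ is the shortest element of $W_MdW_I$ then
$W_M\cap dW_Id^{-1}=W_{M\cap dI}$.
\item If $X\subseteq\Pi$ is finite and $L$ is a maximal spherical subset of
$X$, then $W_L$ is a maximal finite subgroup of $W_X$.
\item {\rm(Howlett, Deodhar)} If $w\in W$ and $wI\subseteq\Pi$, then
$w=v[t_n,J_n]\cdots v[t_1,J_1]$ for some $n\ge0$, where $J_1=I$, each $t_i$
is free for $J_i$, and $J_{i+1}=v[t_i,J_i]J_i$.
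\end{enumerate}
\end{lem}

By (1) and (2), the group $\Pc(H)$ exists for each finite subgroup $H$. By
(4), the class $\Cl(I)$ consists of the subsets of $\Pi$ of the form $wI$,
and every $w$ with $wI\subseteq\Pi$ lies in $W_{E(I)}$. In particular,
$\Cl(J)=\Cl(I)$ and $E(J)=E(I)$ for all $J\in\Cl(I)$.

\begin{cor}\label{position}
Let $P$ be a finite parabolic subgroup containing $W_I$. Then there exist
$w\in W$ and $M\subseteq\Pi$ with $wPw^{-1}=W_M$ and $wI\subseteq M$. If
$P\subseteq W_X$ with $X$ spherical, we may take $w\in W_X$ and
$M\subseteq X$.
\end{cor}

\begin{proof}
Write $uPu^{-1}=W_M$. Then $W_MuW_I=W_Mu$, and we let $w$ be the shortest
element of this coset. Lemma~\ref{standard}\,(2) gives
$wW_Iw^{-1}=W_{M\cap wI}$, and comparing ranks gives $wI\subseteq M$. If
$P\subseteq W_X$, then Lemma~\ref{standard}\,(2) shows that $P$ is a
parabolic subgroup of $W_X$, and we can argue inside $W_X$.
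\end{proof}

\begin{lem}\label{basic}
Let $H$ be a finite subgroup of $W$.
\begin{enumerate}
\item An element $g$ lies in $\FC(H)$ if and only if $\langle F,g\rangle$
is finite for every finite subgroup $F\supseteq H$. If $\Pi$ is finite,
then every locally finite subgroup of $W$ is finite.
\item If $H'$ is a finite subgroup of $\FC(H)$, then
$\Pc(H')\subseteq\FC(H)$. This holds for the parabolic closure with respect
to any Coxeter generating set of $W$.
\item If $H'$ is a finite subgroup of $\FC(H)$, then
$\FC(H')\subseteq\FC(H)$. In particular, $\FC(H)=\FC(\Pc(H))$.
\end{enumerate}
\end{lem}

\begin{proof}
By Zorn's Lemma each finite $F\supseteq H$ lies in a maximal locally finite
subgroup. So $\langle F,g\rangle$ is finite for all $g\in\FC(H)$.
Conversely, if $g$ has the stated property and $U\supseteq H$ is a maximal
locally finite subgroup, then $\langle U,g\rangle$ is locally finite, and
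so $g\in U$. If $\Pi$ is finite then the finite subgroups of $W$ have
bounded order, by Lemma~\ref{standard}\,(1). This proves (1).

Now let $H'\subseteq\FC(H)$ and $F\supseteq H$ be finite subgroups. By (1),
the group $F'=\langle F,H'\rangle$ is finite. The finite group $\Pc(F')$
contains both $F$ and $\Pc(H')$, and (2) follows from (1). The argument
applies to any Coxeter generating set. If $g\in\FC(H')$ then
$\langle F',g\rangle$ is finite, which gives the inclusion in (3). The last
assertion follows from $H\subseteq\Pc(H)\subseteq\FC(H)$.
\end{proof}

For spherical $J$, put
\[
\Psi(J)=\{\,\beta\in\Phi\mid r_\beta\in\FC(W_J)\,\}.
\]
The group $\FC(W_J)$ is locally finite. So by Lemma~\ref{basic}\,(2) it is
a directed union of finite parabolic subgroups. Hence it is generated by
reflections, and $\Psi(J)$ contains every root in its own linear span. For
the same reason, $\FC(W_J)\cap W_M$ is parabolic for each spherical $M$.
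Clearly $w\Psi(J)=\Psi(wJ)$ whenever $wJ\subseteq\Pi$.

\begin{lem}\label{supports}
Let $I$ be spherical and $\beta\in\Phi$. Then $\beta\in\Psi(I)$ if and only
if $M\cup\supp(w\beta)$ is spherical for all $w\in W$ and all spherical
$M\subseteq\Pi$ with $wI\subseteq M$.
\end{lem}

\begin{proof}
Suppose that the condition holds, and let $F\supseteq W_I$ be a finite
subgroup. By Corollary~\ref{position} we have $wFw^{-1}\subseteq W_M$ for
some $w$ and some spherical $M\supseteq wI$. So $\langle F,r_\beta\rangle$
is conjugate into the finite group $W_{M\cup\supp(w\beta)}$. Thus
$\beta\in\Psi(I)$.

Conversely, let $\beta\in\Psi(I)$ and $wI\subseteq M$ with $M$ spherical.
Put $X=M\cup\supp(w\beta)$, and extend $M$ to a maximal spherical subset
$L$ of $X$. Since $w\beta\in\Psi(wI)$, the subgroup
$\langle W_L,r_{w\beta}\rangle$ of $W_X$ is finite. By
Lemma~\ref{standard}\,(3) it equals $W_L$. So $X=L$.
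\end{proof}

By repeated use of this lemma, a spherical set containing $J$ stays
spherical when we adjoin the supports of finitely many roots of $\Psi(J)$.

We next identify the moves of Definition~\ref{game}.

\begin{lem}\label{move}
Let $t$ be free for $J$, let $L$ be the component of $J\cup\{t\}$
containing $t$, and put $v=v[t,J]$. For $\beta\in\Phi\setminus\Phi_J$, the
move at $t$ takes $(J,\beta)$ to $(vJ,v\beta)$. Moreover $n_c\ge0$ for all
$c\notin J\cup\{t\}$, and $n_c>0$ if $c$ is adjacent to a vertex of $L$.
\end{lem}

\begin{proof}
Put $J'=vJ$. For $u\in V$ we have
$w_{L\setminus\{t\}}u-u\in V_{L\setminus\{t\}}$, and
$w_LV_{L\setminus\{t\}}\subseteq V_{J'}$. So $vu\equiv w_Lu$ modulo
$V_{J'}$. In particular $vt\equiv-t^*$.

Let $c\notin J\cup\{t\}$. The orthogonal projection of $c$ to $V_L$ is
$\sum_{y\in L}p_yy$, where $p_y=-\sum_{x\in L}g_{yx}\cos(\pi/m_{xc})$.
Since $w_L$ fixes the vectors orthogonal to $V_L$,
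\[
w_Lc=c-\sum_{y\in L}p_y(y+y^*)\equiv c-(p_t+p_{t^*})t^*=c+n_ct^*
\pmod{V_{J'}}.
\]
As $vV_J=V_{J'}$, this gives (\ref{rule}).

The matrix $(x\cdot y)_{x,y\in L}$ has the form $1-A$, where $A$ is
symmetric and has nonnegative entries. Since $1-A$ is positive definite,
the Perron--Frobenius theorem shows that $A$ has spectral radius less
than~1. So $(g_{xy})=\sum_{i\ge0}A^i$. All entries of this matrix are
positive, because $L$ is connected. The assertions about $n_c$ follow.
\end{proof}

\section{The finite continuation of a finite subgroup}

The game works because a shadow can be made to absorb any free vertex
adjacent to it.

\begin{lem}\label{growth}
Let $S$ be the shadow of $(J,\beta)$, and let $t\notin S$ be adjacent to a
vertex of $S$. Then $t\notin J\cup\supp\beta$. If $t$ is free for $J$, and
the move at $t$ leads to $(J',\beta')$, then
\[
J'\cup\supp\beta'=J\cup\supp\beta\cup\{t\},
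\]
and the shadow of $(J',\beta')$ contains $S\cup\{t\}$.
\end{lem}

\begin{proof}
The first assertion holds because $S$ is a component of $J\cup\supp\beta$.
Suppose that $t$ is free. Take a path from $t$ to $\supp\beta\setminus J$
whose vertices after the first lie in $S$, and let $c$ be its first vertex
in $\supp\beta\setminus J$. The vertices before $c$ lie in $J\cup\{t\}$,
and hence in the component $L$ of this set containing $t$. So $n_c>0$.

In (\ref{rule}) we have $\lambda(t)=0$, and the nonzero terms of the sum
all have the same sign. Thus $t^*\in\supp\beta'$. The coefficients outside
$J\cup\{t\}=J'\cup\{t^*\}$ are unchanged, which gives the displayed
equation. The set $S\cup\{t\}$ is connected and contains
$c\in\supp\beta'$, so it lies in the new shadow.
\end{proof}

\begin{prop}\label{criterion}
Let $I$ be spherical and $\beta\in\Phi\setminus\Phi_I$. Then
$\beta\in\Psi(I)$ if and only if $(I,\beta)$ is stable.
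\end{prop}

\begin{proof}
By Lemmas \ref{standard}\,(4) and \ref{move}, the positions reachable from
$(I,\beta)$ are the $(wI,w\beta)$ with $wI\subseteq\Pi$. If
$\beta\in\Psi(I)$ then all their shadows are spherical, by
Lemma~\ref{supports} with $M=wI$.

Suppose that $\beta\notin\Psi(I)$. By Lemma~\ref{supports} there are a
reachable position $(J,\gamma)$ and a spherical $M\supseteq J$ such that
$X=M\cup\supp\gamma$ is not spherical. Keeping $M$ and $X$ fixed, choose
such a position with $J\cup\supp\gamma$ as large as possible. Let $X_0$ be
the component of $X$ containing $\supp\gamma$. The other components of $X$
lie in $M$, and so $X_0$ is not spherical.

The shadow $S$ of $(J,\gamma)$ lies in $X_0$. If $S\ne X_0$, choose
$t\in X_0\setminus S$ adjacent to $S$. Then $t\notin J\cup\supp\gamma$. So
$t\in M$, and $t$ is free for $J$. The move at $t$ gives a position
$(J',\gamma')$ with $J'\subseteq M$, and by Lemma~\ref{growth} we have
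$J'\cup\supp\gamma'=J\cup\supp\gamma\cup\{t\}$. Hence
$M\cup\supp\gamma'=X$, contrary to our choice. So $S=X_0$, and $(I,\beta)$
is not stable.
\end{proof}

The next lemma generalizes \cite[Lemma~36]{FHM}.

\begin{lem}\label{regular}
If $I$ is spherical then $W_{\Ef(I)}\subseteq\FC(W_I)$.
\end{lem}

\begin{proof}
Let $C$ be a locally spherical component of $E(I)$, and let $\beta\in C$.
Suppose that $wI\subseteq M$ with $M$ spherical. Then $M\subseteq E(I)$
and $w\in W_{E(I)}$, so that $w\beta\in\Phi_C$. Thus $M\cup\supp(w\beta)$
is the union of a finite subset of $C$ and the set $M\setminus C$. These
two sets are spherical and orthogonal to each other. Now apply
Lemma~\ref{supports}.
\end{proof}

To bound the remaining factors we need a fact about finite Coxeter groups.
For $|I|=1$ it can be read off from \cite[Proposition~26]{FHM}.

\begin{lem}\label{finite}
Let $L$ be connected and spherical, let $t\in L$, and let
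$I\subseteq K=L\setminus\{t\}$. Suppose that
\begin{equation}\label{U}
\text{every $w\in W_L$ with $wI\subseteq\Phi_K$ satisfies
$w\Phi_K=\Phi_K$.}
\end{equation}
Then $|K|\le2|I|$.
\end{lem}

\begin{proof}
We work in $V_L$. Let $\omega\ne0$ be orthogonal to $K$. We have
$wI\subseteq\Phi_K$ if and only if $w^{-1}\omega$ is orthogonal to $I$,
and $w\Phi_K=\Phi_K$ if and only if $w\omega=\pm\omega$. So (\ref{U}) is
equivalent to the following condition:
\begin{equation}\label{U2}
\text{the only vectors in $W_L\omega$ orthogonal to $I$ are among
$\pm\omega$.}
\end{equation}
Put $n=|L|$ and $k=|I|$, and assume for a contradiction that $n\ge2k+2$.
Since $W_L$ acts irreducibly on $V_L$, we have $k\ge1$. So $n\ge4$.

\smallskip
\noindent\textit{Classical types.}
Use the usual coordinates, of which there are $n+1$ in type $A_n$ and $n$
in types $C_n$ and $D_n$. Every root is a multiple of some $e_i$ or
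$e_i\pm e_j$. The group $W_L$ contains all permutations of the coordinates,
and in types $C_n$ and $D_n$ it also contains all even sign changes.

Call an index \textit{idle\/} if it occurs in no root of $I$, and let $m$
be the number of idle indices. Divide the other indices into
\textit{blocks}, the classes of the equivalence relation generated by
occurring in a common root of $I$. At most $2k$ indices are not idle. A
block of size $p$ uses at least $p-1$ roots of $I$, so if there is such a
block then at most $p+2(k-p+1)$ indices are not idle. Therefore, for every
block size~$p$,
\[
m\ge\max(3,p+1)\ \text{ in type $A_n$},\qquad
m\ge\max(2,p)\ \text{ in types $C_n$ and $D_n$.}
\]

Consider type $A_n$. By (\ref{U2}), a transposition of two idle indices
sends $\omega$ to $\pm\omega$. If $\omega_x\ne\omega_y$ for idle $x$ and
$y$, it follows that $\omega$ is a multiple of $e_x-e_y$. Transposing $y$
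with a third idle index then contradicts (\ref{U2}). So $\omega$ is
constant on the idle indices. It is also constant on each block. Since its
coordinates sum to zero, there is a block $B$ on which its value differs
from its value on the idle indices. Interchange $B$ with $|B|$ idle
indices. The resulting vector is constant on each block, and so is
orthogonal to $I$. As $|B|<m$, it is not constant on the idle indices.
This contradicts (\ref{U2}).

Consider types $C_n$ and $D_n$. Suppose that $\omega$ vanishes at every
idle index. Choose a block $B$ on which it is not identically zero, and
interchange $B$ with $|B|$ idle indices. The resulting vector vanishes on
$B$ and agrees with $\omega$ on the other blocks. So it is orthogonal to
$I$, and it is not $\pm\omega$, a contradiction. Hence $\omega_x\ne0$ for
some idle $x$. Let $y$ be any other idle index. Changing the signs at $x$
and $y$ must send $\omega$ to $-\omega$, so $\omega$ is supported on
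$\{x,y\}$. Transposing $x$ and $y$ shows that $\omega_y=\pm\omega_x$.
Hence $m=2$, and we may take $\omega=e_x\pm e_y$. Now at least $2k$
indices are not idle, and so the roots of $I$ involve $k$ disjoint pairs
of indices. If $e_i\mp e_j$ is a multiple of one of these roots, then
$e_i\pm e_j$ is orthogonal to $I$ and lies in $W_L\omega$. This
contradicts (\ref{U2}).

\smallskip
\noindent\textit{Exceptional types.}
Let $\Theta$ be the set of roots in $\Phi_L$ orthogonal to $I$. By
(\ref{U2}), each root of $\Theta$ is orthogonal or parallel to $\omega$.
So either $\omega$ is orthogonal to $\Theta$, or it spans an irreducible
component of $\Theta$ of rank~1. The cases with $k\ge1$ and $n\ge2k+2$ are
listed below, with the corresponding types of $\Theta$ (see \cite{H}).
\[
\begin{array}{c|l|l}
L&I&\Theta\\ \hline
F_4&A_1&C_3\\
H_4&A_1&H_3\\
E_6&A_1,\ A_2,\ 2A_1&A_5,\ 2A_2,\ A_3\\
E_7&A_1,\ A_2,\ 2A_1&D_6,\ A_5,\ D_4+A_1\\
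E_8&A_1,\ A_2,\ 2A_1,\ A_3,\ A_2+A_1,\ 3A_1
   &E_7,\ E_6,\ D_6,\ D_5,\ A_5,\ D_4+A_1
\end{array}
\]
Leave aside the case of $2A_1$ in $E_6$. In all the other cases $\Theta$
has rank $n-k$, and so $\omega$ is not orthogonal to $\Theta$. Thus
$\Theta$ has type $D_4+A_1$, and $\omega$ spans its $A_1$ component. But
all roots of $E_7$, or of $E_8$, are conjugate. So the roots of the $D_4$
component contradict (\ref{U2}).

In the remaining case $\omega$ is orthogonal to $\Theta$. So $\Phi_K$
contains $I\cup\Theta$, and hence contains four pairwise orthogonal roots.
The type of $K$ is $A_5$, $A_4+A_1$, $2A_2+A_1$ or $D_5$, and only the last
has four such roots. The vertices of $K$ not adjacent to $t$ then form a
set of type $A_4$, which contains a subset $I'$ of type $2A_1$. The group
$W_L$ is transitive on pairs of orthogonal roots, since the roots
orthogonal to a given one form a system of type $A_5$. So $wI=I'$ for some
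$w\in W_L$, and then $r_twI=I'$ as well. By (\ref{U}), both $w$ and $r_tw$
preserve $\Phi_K$. Hence so does $r_t$, which is false since $t$ is
adjacent to~$K$.
\end{proof}

We now return to an arbitrary Coxeter group. The first step in the next
proof follows \cite[Proposition~25]{FHM}.

\begin{prop}\label{local}
Let $J\subseteq M\subseteq\Pi$ with $M$ spherical. Let $\Delta$ be an
irreducible component of the root system $\Psi(J)\cap\Phi_M$ that is not an
irreducible component of $\Phi_M$. Then $\Delta$ has rank at most $2|J|$.
If also $\Delta\nsubseteq\Phi_J$, then $M$ has a connected subset with
three vertices.
\end{prop}

\begin{proof}
By Corollary~\ref{position}, after conjugating by an element of $W_M$ we
may assume that $\FC(W_J)\cap W_M=W_K$ with $J\subseteq K\subseteq M$. If
$w\in W_M$ and $wJ\subseteq\Phi_K$, then Lemma~\ref{basic}\,(3) gives
\[
w\FC(W_J)w^{-1}=\FC(wW_Jw^{-1})\subseteq\FC(W_J).
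\]
Intersecting with the finite group $W_M$, we see that $w$ normalizes $W_K$.

We have $\Delta=\Phi_C$ for a component $C$ of $K$, and some
$t\in M\setminus K$ is adjacent to $C$. Let $L$ be the component of
$K\cup\{t\}$ containing $t$. Since $W_L$ fixes $J\setminus L$ pointwise,
the previous paragraph shows that $J\cap L\subseteq L\setminus\{t\}$
satisfies the hypothesis of Lemma~\ref{finite}. Hence
\[
1\le|C|\le|L|-1\le2|J\cap L|.
\]
If $|L|=2$, it follows that $C=J\cap L$, and so $\Delta\subseteq\Phi_J$.
Otherwise $L$ has a connected subset with three vertices.
\end{proof}

\begin{prop}\label{visible}
If $I$ is spherical, then $\FC(W_J)$ is visible for some $J\in\Cl(I)$.
\end{prop}

\begin{proof}
Put $\Psi=\Psi(I)$, and let $\Sigma$ be the union of the supports of the
roots in $\Psi$. Then $I\subseteq\Sigma$, and $\Sigma$ is locally spherical
by Lemma~\ref{supports}.

Suppose that $d\in\Pi$ is orthogonal to $I$, and that $d\cdot\gamma\ne0$
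for some $\gamma\in\Psi$. Then $r_d\gamma\in\Psi$, so $d$ lies in the span
of $\Psi$, and so $d\in\Psi$. It follows that a connected set
$D\subseteq\Pi$ orthogonal to $I$ is either orthogonal to $\Psi$ or
contained in $\Psi$.

Let $C$ be a component of $\Sigma$. If $C$ is disjoint from $I$, then it is
orthogonal to $I$. It supports a root of $\Psi$, so it is not orthogonal
to $\Psi$. Thus $C\subseteq\Psi$.

Suppose next that $C$ is infinite. Its vertices have valency at most 3 in
$\Sigma$. So only finitely many of them fail to be orthogonal to $I$, and
deleting these from $C$ leaves an infinite component $D$. Choose
$\gamma\in\Psi$ whose support meets $D$. Some
$d\in D\setminus\supp\gamma$ is adjacent to $\supp\gamma$, and then
$d\cdot\gamma\ne0$. Hence $D\subseteq\Psi$. Let $D'$ be a finite connected
subset of $D$ with $|D'|>2|I|$, and let $C'$ be any finite connected subset
of $C$ containing $D'$. Proposition~\ref{local}, with $M=I\cup C'$, shows
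that the component of $\Psi\cap\Phi_M$ containing $D'$ is a component of
$\Phi_M$. So $C'\subseteq\Psi$, and again $C\subseteq\Psi$.

Now let $X$ be the union of the finite components of $\Sigma$ that meet
$I$, and put $Y=\Sigma\setminus X$. Then $X$ is spherical, and we have
shown that $\FC(W_I)=Q\times W_Y$, where $Q=\FC(W_I)\cap W_X$. By
Corollary~\ref{position} there exist $u\in W_X$ and $Z\subseteq X$ with
$uQu^{-1}=W_Z$ and $u(I\cap X)\subseteq Z$. Since $u$ fixes $Y$ pointwise,
$J=uI$ lies in $\Cl(I)$, and $\FC(W_J)=W_{Z\cup Y}$.
\end{proof}

\begin{prop}\label{components}
Suppose that $I$ is spherical and $\FC(W_I)=W_K$, and let $C$ be a
component of $K$. Assume that one of the following holds\/{\rm:}
\begin{enumerate}
\item $|C|>2|I|${\rm;}
\item $C\nsubseteq I$, and no connected subset of $\Pi$ with three vertices
is spherical.
\end{enumerate}
Then $C$ is a locally spherical component of $E(I)$.
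\end{prop}

\begin{proof}
The set $K$ is locally spherical and contains $I$. So $K\subseteq E(I)$.

Suppose that $J=wI\subseteq\Pi$ and $w\Phi_C=\Phi_C$. We claim that if
$t\notin C$ and $J\cup\{t\}$ is spherical, then $t$ is not adjacent to $C$.
(Here $t\in J$ is allowed.) Assume the contrary. If $C$ is finite put
$C'=C$; this is always so under (2). Otherwise choose a finite connected
$C'\subseteq C$ with $|C'|>2|I|$ that contains a neighbour of $t$.

Note that $\Phi_C$ is an irreducible component of $\Psi(J)=w\Phi_K$. By
Lemma~\ref{supports}, the set $M=J\cup\{t\}\cup C'$ is spherical. Let
$\Delta$ be the component of $\Psi(J)\cap\Phi_M$ containing $C'$. Then
$\Delta\subseteq\Phi_C$, and so $t\notin\Delta$. Thus $\Delta$ is not a
component of $\Phi_M$. Under (1) its rank exceeds $2|J|$, and under (2) we
have $\Delta=w\Phi_C\nsubseteq w\Phi_I=\Phi_J$. Either way
Proposition~\ref{local} is contradicted, and the claim is proved.

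It follows from the claim that if $t$ is free for $J$, then the component
of $J\cup\{t\}$ containing $t$ is either contained in $C$ or orthogonal to
$C$. So $v[t,J]$ preserves $\Phi_C$. By induction on the number of moves,
the claim applies to every $J\in\Cl(I)$. Hence no vertex of
$E(I)\setminus C$ is adjacent to $C$.
\end{proof}

The following construction shows that every configuration allowed by
(\ref{U}) occurs.

\begin{exam}\label{amalgam}
Let $I\subseteq K=L\setminus\{t\}$ satisfy the hypothesis of
Lemma~\ref{finite}. Put $\Pi=L\cup\{z\}$, where $m_{zt}=\infty$ and
$m_{zc}=2$ for all $c\in K$. Then $E(I)=\Pi$ is connected and not
spherical. We claim that $\FC(W_I)=W_K$.

The sets $L$ and $K\cup\{z\}$ are maximal spherical, so
$\FC(W_I)\subseteq W_K$. For the converse we show, by induction on the
number of moves, that each $w$ with $wI\subseteq\Pi$ agrees on $V_K$ with
some $u\in W_L$. A move at a vertex of $L$ multiplies $w$ by an element of
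$W_L$. A move at $z$ is possible only if $uI\subseteq K$. In that case
$uV_K=V_K$ by (\ref{U}), and $v[z,uI]=r_z$ fixes $V_K$ pointwise. This
completes the induction. So for $s\in K\setminus I$, all positions
reachable from $(I,s)$ have shadow contained in $L$. The claim follows from
Proposition~\ref{criterion}.

Take $L$ of type $C_{2k+1}$, in coordinates $e_0,\dots,e_{2k}$, with $t$
proportional to $e_0-e_1$. Let $I$ consist of the simple roots proportional
to $e_{2i-1}-e_{2i}$, for $1\le i\le k$. Then $\omega=e_0$ satisfies
(\ref{U2}). So the involution $w_I$, whose parabolic closure $W_I$ has rank
$k$, has finite continuation of type $C_{2k}$. Thus the bound in
Theorem~\ref{main}\,(3) is attained for every $k\ge1$. The example in the
introduction is the case in which $L$, $K$ and $I$ have types $A_{11}$,
$A_4+A_6$ and $A_1+A_2+A_6$.
\end{exam}

\subsection*{Proof of Theorem~\ref{main}}

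Part (1) is Proposition~\ref{criterion}, together with the remarks after
Lemma~\ref{basic}. It shows that $K(J)=\Pi\cap\Psi(J)$ for every spherical
$J$. Hence $W_{K(J)}\subseteq\FC(W_J)$, with equality if and only if
$\FC(W_J)$ is visible. The groups $\FC(W_J)$, for $J\in\Cl(I)$, are
conjugate because the groups $W_J$ are. One of them is visible by
Proposition~\ref{visible}. If $\Pi$ is finite, they are finite parabolic
subgroups of one and the same rank, and $W_{K(J)}=\FC(W_J)$ exactly when
$|K(J)|$ equals this rank. This proves (2).

In (3) we have $\Ef(I)\subseteq K(J)\subseteq E(I)$, by
Lemmas~\ref{regular} and~\ref{supports}. So each locally spherical
component of $E(I)$ is a component of $K(J)$. By
Proposition~\ref{components}, these include all components of $K(J)$ with
more than $2|I|$ vertices.\qed

\subsection*{Proof of Theorem~\ref{closed}}

By Lemma~\ref{regular} we always have $W_{I\cup\Ef(I)}\subseteq\FC(W_I)$.

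In Case A, let $\beta\in\Psi(I)\setminus\Phi_I$. Since $I\cup\supp\beta$ is
spherical, $\supp\beta$ lies in a component $C$ of $E(I)$. Suppose that $C$
is not locally spherical, and choose a finite connected nonspherical
$X\subseteq C$ containing $\supp\beta$. Start from the position
$(I,\beta)$. As long as the shadow does not contain $X$, some vertex of $X$
outside the shadow is adjacent to it. By hypothesis this vertex is free,
and by Lemma~\ref{growth} the move there adds it to the shadow. After at
most $|X|$ moves the shadow contains $X$, contradicting
Proposition~\ref{criterion}. So $\beta\in\Phi_{\Ef(I)}$, as required.

In Case B, let $t$ be free for $I$, and let $L$ be the component of
$I\cup\{t\}$ containing $t$. If $t^*\ne t$ then $L$ has type $A_n$
($n\ge2$), $D_{2n+1}$, $E_6$ or $I_2(2n+1)$, and in each case
$L\setminus\{t\}$ has a component of type $A$ or $D_5$. This would be a
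component of $I$. So $t^*=t$ for every free $t$. Hence $\Cl(I)=\{I\}$, and
Case A applies.

In Case C, choose $J=wI\in\Cl(I)$ with $\FC(W_J)$ visible. By
Proposition~\ref{components} and Lemma~\ref{regular} we have
$\FC(W_J)=W_{J\cup\Ef(I)}$. Since $w\in W_{E(I)}$, it normalizes
$W_{\Ef(I)}$, and conjugating back gives the result.\qed

\subsection*{Proof of Theorem~\ref{ksph}}

We may assume that $\Pc(H)=W_I$ with $|I|\le k$. Every $J\in\Cl(I)$ has
$|I|$ elements, so $J\cup\{t\}$ is spherical for all $t\in\Pi$. Thus
$E(I)=\Pi$. This set is connected and not locally spherical, so
$\Ef(I)=\emptyset$. Case A of Theorem~\ref{closed} gives
$\FC(H)=\FC(W_I)=W_I$.\qed

\subsection*{Proof of Theorem~\ref{complexity}}

Put $n=|\Pi|$. Sphericity can be tested in polynomial time, by the
classification of finite Coxeter groups. If $(J,\beta)$ has spherical
shadow, then its weights are coefficients of a root in a finite irreducible
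root system with labels from our fixed set. So they come from a fixed
finite set of numbers. A move from such a position is computed in
polynomial time by linear algebra over a fixed number field.

Consequently the conditions ``$J\in\Cl(I)$'' and ``$(J,s)$ is not stable''
can be verified in nondeterministic polynomial space. By Savitch's theorem
\cite{S} they can be decided in polynomial space. By
Theorem~\ref{main}\,(2), we have $\FC(W_I)=W_I$ if and only if $K(J)=J$ for
all $J\in\Cl(I)$. So our problem is in PSPACE.

If $|I|\le k$ then $|\Cl(I)|\le n^k$. If $(J,s)$ is stable, then every
position reachable from it has the form $(J',\beta)$ with
$\beta\in\Psi(J')$. Here $\Psi(J')$ is the root system of a finite
parabolic subgroup, and so has $O(n^2)$ elements. Thus at most $O(n^{k+2})$
positions are reachable. A search from $(J,s)$ may therefore declare the
position unstable as soon as it meets a nonspherical shadow or exceeds this
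bound. So all the sets $K(J)$ can be found in polynomial time, and
Theorem~\ref{main}\,(2) gives Part b).

It remains to prove hardness. Let $A$ and $B$ be independent sets of
vertices of a finite graph $\Gamma$, with $|A|=|B|$. A \textit{slide\/}
replaces one vertex of an independent set by an adjacent vertex, in such a
way that the new set is independent. Hearn and Demaine \cite{HD} proved
that deciding whether $B$ can be reached from $A$ by slides is
PSPACE-complete; see also \cite[Theorem~4.5]{vdH}. Isolated vertices take
no part in slides, and so we may assume that $\Gamma$ has none.

Form $\Pi$ from $\Gamma$ by adding five vertices $y,z,p_1,p_2,p_3$. Join
$y$ to $z$, $p_1$, $p_2$, $p_3$ and to every vertex of $\Gamma$ outside
$B$, and give all edges the label 3. Every vertex of $B$ has a neighbour
in $\Gamma\setminus B$, so $\Pi$ is connected. Put $P=\{p_1,p_2,p_3\}$ and
$I=A\cup P$. Then $I$ is independent, and $W_I=\Pc(\langle w_I\rangle)$ by
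\cite[Lemma~20]{FHM}.

Let $J=A'\cup P$, where $A'$ is independent in $\Gamma$ and $|A'|=|B|$. For
$t\notin J$, the component $L$ of $J\cup\{t\}$ containing $t$ is a star
with centre $t$. So $t$ is free if and only if it has at most three
neighbours in $J$. If it has no, two or three neighbours, then $L$ has type
$A_1$, $A_3$ or $D_4$, and $t^*=t$. If it has exactly one, then $t$ is a
vertex of $\Gamma$, and the move at $t$ is a slide. Every slide arises in
this way. Hence $\Cl(I)$ consists of the sets $A'\cup P$ with $A'$
reachable from $A$ by slides. Moreover, $y$ is free for $A'\cup P$ if and
only if $A'=B$.

Suppose that $B$ is not reachable. Then $y\notin E(I)$, and so $\{z\}$ is a
component of $E(I)$. By Lemma~\ref{regular} we have
$r_z\in\FC(W_I)\setminus W_I$.

Suppose that $B$ is reachable, so that $J=B\cup P\in\Cl(I)$. The set
$J\cup\{y\}$ is maximal spherical, since any further vertex would be a
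fourth neighbour of $y$. By Lemma~\ref{supports}, every root of $\Psi(J)$
is supported in $J\cup\{y\}$. But $J\cup\{z\}$ is spherical and
$J\cup\{z,y\}$ is not. So the same lemma shows that $y$ is not in the
support of any such root. Hence $\FC(W_J)=W_J$, and so $\FC(W_I)=W_I$.

Thus $\FC(W_I)=W_I$ if and only if $B$ can be reached from $A$, which
completes the proof.\qed

\end{document}
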